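\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dv}{div}

\title{Eventual regularization for the slightly supercritical quasi-geostrophic equation by two energy estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Silvestre's eventual regularity theorem for the slightly supercritical quasi-geostrophic equation. One energy estimate for finite differences gives H\"older continuity of vanishing viscosity limits. A second one, for high frequencies, extends the result to every weak solution allowed in the original statement.
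\end{abstract}

\section{Introduction}

Let $\theta:\R^2\times[0,\infty)\to\R$ solve the dissipative quasi-geostrophic equation
\begin{equation}\label{e:qg}
\partial_t\theta+w\cdot\nabla\theta+\Lambda^\alpha\theta=0,\qquad \theta(\cdot,0)=\theta_0,
\end{equation}
where $\Lambda=(-\Delta)^{1/2}$ and $w=R^\bot\theta=\nabla^\bot\Lambda^{-1}\theta$.

Global regularity was proved in \cite{CW99} for $\alpha>1$, and in \cite{CV} and \cite{KNV} for $\alpha=1$. For $\alpha=1-\eps$ with $\eps$ small, Silvestre \cite{Sil} showed that weak solutions are smooth after a waiting time. His proof carries the De Giorgi theory of \cite{CV} over to a weighted extension problem. It needs a local energy inequality, an isoperimetric lemma, an oscillation lemma, and a change of variables along the flow at every scale.

Other proofs of eventual regularity, valid for all $0<\alpha<1$, were found by Dabkowski \cite{Dab}, Kiselev \cite{Kis}, and Coti Zelati and Vicol \cite{CZV}. The last one is the simplest we know and the closest to ours. It combines four lemmas on finite differences with an argument at a maximum point. For $\alpha=1$, Caselli \cite{Cas} recently shortened its pointwise estimates. These papers treat periodic solutions that are smooth, or that are limits of smooth approximations. Since weak solutions are not known to be unique, they do not cover the class of solutions in \cite{Sil}.

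The proof below covers that class, with no extension problem, no oscillation lemma and no analysis of maximum points. In Lemma \ref{l:modulus} we estimate in $L^2$ the amount by which the increments of a solution exceed a modulus of continuity. Because the Riesz kernel is odd, the most singular part of the velocity drops out, and the dissipation controls the rest. For vanishing viscosity limits this lemma is the entire proof of the H\"older estimate (Remark \ref{r:viscosity}). It also tolerates an error in $L^1$, so it can be applied to a mollification of any weak solution. This gives a H\"older bound up to a large frequency. Such a bound makes the energy above that frequency very small (Lemma \ref{l:flux}), which in turn gives the bound at the next frequency.

We obtain the two main theorems of \cite{Sil}, the first one with a Lipschitz estimate.

\begin{thm}\label{t:main}
Let $\theta_0\in L^2(\R^2)$ and $T>0$. There are $\delta\in(0,1/2)$ and $C$, depending only on $\norm{\theta_0}_{L^2}$ and $T$, such that for $\alpha=1-\eps$ and $0\le\eps\le\delta$ every solution of \eqref{e:qg} satisfies
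\[ \norm{\theta(t)}_{L^\infty}+\norm{\nabla\theta(t)}_{L^\infty}\le C\qquad\text{for all }t\ge T. \]
In particular $|\theta(x,T)-\theta(y,T)|\le 2C|x-y|^\delta$.
\end{thm}

\begin{thm}\label{t:main2}
There is an absolute constant $\eps_0>0$ such that, if $0<\eps\le\eps_0$ and $\theta_0\in L^2(\R^2)$, every solution of \eqref{e:qg} with $\alpha=1-\eps$ is $C^\infty$ for $t>T_0$. The time $T_0$ depends only on $\eps$ and $\norm{\theta_0}_{L^2}$, and it tends to zero with $\eps$.
\end{thm}

As in \cite{Sil}, a \emph{solution} is a distributional solution whose truncations $v=(\pm\theta-\lambda)_+$, $\lambda\ge0$, satisfy the level set energy inequality\footnote{In the preprint of \cite{Sil} the inequality is printed with $\dot H^\alpha$; the exponent produced by the equation is $\alpha/2$. Since $\norm{v}_{\dot H^{\alpha/2}}^2\le\norm{v}_{L^2}\norm{v}_{\dot H^\alpha}$, the printed version would only change the powers of time in the bounds of Section \ref{s:prelim}.}
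\begin{equation}\label{e:level}
\norm{v(t_2)}_{L^2}^2+2\int_{t_1}^{t_2}\norm{v}_{\dot H^{\alpha/2}}^2\dd t\le\norm{v(t_1)}_{L^2}^2,\qquad 0\le t_1<t_2 .
\end{equation}
We take the representative that is weakly continuous in $L^2$. It is enough to have \eqref{e:level} for $t_1=0$ and almost every $t_1>0$.

The proof of Theorem \ref{t:main} quotes no result about \eqref{e:qg}. Theorem \ref{t:main2} follows from it by the criterion of Constantin and Wu \cite{CW}, which \cite{Sil} and \cite{CZV} use for the same purpose.

Several of the ideas are borrowed. The $L^\infty$ bound is due to Caffarelli and Vasseur \cite{CV}. A modulus of continuity whose jump at the origin closes in finite time appears in \cite{Kis} and \cite{CZV}. The equation for increments and the splitting of the Riesz kernel come from \cite{CoV,CTV,CZV}, and the use of the cross term in the dissipation comes from \cite{CCV}. The commutator in Lemma \ref{l:low} is of DiPerna--Lions type \cite{DL}; see \cite{Yuz} for its use when $\alpha=1$. Lemma \ref{l:flux} is a flux estimate in the spirit of \cite{CCFS,Dai}, written in the $\dot H^{-1/2}$ norm that Marchand \cite{Mar} used for weak-strong uniqueness. What we believe to be new is the integral form of Lemma \ref{l:modulus} and the passage from it to arbitrary weak solutions.

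\section{Preliminaries}\label{s:prelim}

Throughout, $\alpha=1-\eps\in[1/2,1]$, and no constant depends on $\eps$. We write $\norm{\cdot}_p$ for the norm of $L^p(\R^2)$.

\subsection*{$L^2$ and $L^\infty$ estimates}

\begin{lemma}\label{l:bounds}
Every solution satisfies
\[ \norm{\theta(t)}_2\le\norm{\theta_0}_2,\qquad \int_0^\infty\norm{\theta}_{\dot H^{\alpha/2}}^2\dd t\le\norm{\theta_0}_2^2,\qquad \norm{\theta(t)}_\infty\le Ct^{-1/\alpha}\norm{\theta_0}_2 . \]
\end{lemma}

This is standard, and the short proof is recalled in the appendix. We make no other use of \eqref{e:level}.

\subsection*{Normalized problem}

Given $t_0\ge T>0$, put $\mu=(T/4)^{1/\alpha}$ and replace $\theta$ by $\mu^{-\eps}\theta(\mu x,t_0+\mu^\alpha t)$. The new function solves the same equation for $-2\le t\le0$, and by Lemma \ref{l:bounds} it satisfies there
\begin{equation}\label{e:normal}
\norm{\theta(t)}_\infty\le M,\qquad\norm{\theta(t)}_2\le M,\qquad\int_{-2}^0\norm{\theta}_{\dot H^{\alpha/2}}^2\dd t\le M^2
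\end{equation}
for any $M\ge C\mu^{-1-\eps}\norm{\theta_0}_2$. As $1\le(1+\eps)/\alpha\le3$, we can take
\begin{equation}\label{e:M}
M=M(T)=\max\big(1,\ C(T^{-1}+T^{-3})\norm{\theta_0}_2\big).
\end{equation}
The gradient of the original solution at time $t_0$ has $4/T$ times the $L^\infty$ norm of the new gradient at time $0$.

By \eqref{e:normal}, $w\theta$ is bounded in $L^2$, so $\theta$ is Lipschitz in time with values in $H^{-1}$. Consequently, if $P$ is a symmetric operator bounded from $L^2$ to $H^1$, then $\langle\theta,P\theta\rangle$ is Lipschitz in time, with derivative $2\langle\partial_t\theta,P\theta\rangle$ almost everywhere.

\subsection*{Frequency cutoffs}

Fix a smooth radial function $0\le\chi\le1$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. For $j\in\mathbb Z$, let $S_j$ be the Fourier multiplier with symbol $\chi(4^{-j}\xi)$, let $\varphi_j$ be its kernel, and let $\Delta_j=S_j-S_{j-1}$. Note that $S_jS_k=S_k$ for $k<j$. We use Bernstein's inequalities in the following form. A multiplier whose symbol is homogeneous of degree $s$ and smooth away from the origin increases $\norm{\Delta_jf}_\infty$ at most by a factor $C4^{sj}$. Also, by Cauchy--Schwarz in frequency,
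\begin{equation}\label{e:bernstein}
\norm{S_{j+1}f}_\infty\le C8^j\norm{f}_{\dot H^{-1/2}} .
\end{equation}

\section{Proofs}

We begin with the estimate for increments.

\begin{lemma}\label{l:modulus}
There is an absolute constant $c\in(0,1/2]$ with the following property. Let $M\ge1$, $\gamma=c/M$ and $\eps\le\gamma$. Let $f:[-1,0]\to H^3(\R^2)$ be Lipschitz, with $|f|\le M$ and
\[ \partial_tf+R^\bot f\cdot\nabla f+\Lambda^\alpha f=r . \]
For $0<\rho\le1$ define $\sigma(h,t)=\rho+t^2+|h|$, $\omega=2M\sigma^\gamma$ and
\[ p(x,t)=\Big(\int_{\R^2}\big(|f(x+h,t)-f(x,t)|-\omega(h,t)\big)_+^2\dd h\Big)^{1/2}. \]
Then $\norm{p(0)}_2^2\le C_\rho M\norm{r}_{L^1(\R^2\times(-1,0))}$, where $C_\rho$ depends only on $\rho$.
\end{lemma}

\begin{proof}
Let $g=f(x+h,t)-f(x,t)$, $G=(g-\omega)_+$, $H=(\omega-g)_+$ and $J(t)=\iint G^2\dd x\dd h$. The substitution $(x,h)\mapsto(x+h,-h)$ changes the sign of $g$, so $\norm{p(t)}_2^2=2J(t)$. The function $G$ is Lipschitz, compactly supported and at most $2M$. It vanishes where $\sigma\ge1$. Hence $J(-1)=0$, and we only need to consider $\sigma<1$. There $2|t|\le2\sigma^{1/2}\le\omega$, so
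\[ |\nabla_h\omega|=\gamma\omega/\sigma,\qquad|\partial_t\omega|\le\gamma\omega^2/\sigma . \]
With $R^\bot$ and $\Lambda^\alpha$ acting in $x$, we have
\[ \partial_tg+R^\bot f\cdot\nabla_xg+R^\bot g\cdot\nabla_hg+\Lambda^\alpha g=r(x+h,t)-r(x,t). \]
The two drifts are divergence free in $x$ and in $h$ respectively. Multiplying by $G$ and integrating, we get
\begin{equation}\label{e:J}
\begin{aligned}
\tfrac12J'+\iint G\Lambda^\alpha g\dd x\dd h
&\le\int\frac{\gamma\omega}{\sigma}\Big(\omega\int G\dd x+\Big|\int GR^\bot g\dd x\Big|\Big)\dd h\\
&\quad+4\pi M\norm{r(t)}_1 .
\end{aligned}
\end{equation}

Fix $h$ and $t$, so that $\omega$ is a constant. Since $g=\omega+G-H$ and $GH=0$,
\[ (G(x)-G(y))(g(x)-g(y))\ge G(x)H(y)+G(y)H(x). \]
The integral formula for $\Lambda^\alpha$ therefore gives, with an absolute $c_0>0$,
\begin{equation}\label{e:D}
\int G\Lambda^\alpha g\dd x\ge c_0D,\qquad\text{where } D=\iint\frac{G(x)H(y)}{|x-y|^{2+\alpha}}\dd x\dd y .
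\end{equation}

We now bound the bracket in \eqref{e:J} in terms of $D$. Let $\ell=L\sigma$ with $L\ge2$. Let $K_1$ be the multiple of $\chi(y/\ell)$ with integral one. Split the kernel $K$ of $R^\bot$, which is a multiple of $y^\bot/|y|^3$, into $K_2=(1-\chi(y/\ell))K$ and $K_3=\chi(y/\ell)K$. For $i=1,2$ the function $K_i(y+h)-K_i(y)$ has integral zero and is bounded by $C\sigma(\ell+|y|)^{-3}$. Using $\omega(y,t)\le2M(\ell+|y|)^\gamma$ and Cauchy--Schwarz,
\begin{equation}\label{e:far}
\begin{aligned}
|K_i*g(x)|&=\Big|\int\big(K_i(y+h)-K_i(y)\big)\big(f(x-y)-f(x)\big)\dd y\Big|\\
&\le C\sigma\big(M\ell^{\gamma-1}+\ell^{-2}p(x)\big)\le\frac\omega2+\frac{p(x)}\rho .
\end{aligned}
\end{equation}
For the last step we fix $L$ to be a large absolute constant, as we may since $\gamma\le1/2$.

Convolving $\omega\le H+g$ with $K_1$ and using \eqref{e:far} gives $\omega\le2K_1*H+2p/\rho$. Since $K_3$ is odd, its principal value annihilates constants and $\int G\,(K_3*G)\dd x=0$. Thus
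\[ \int GR^\bot g\dd x=\int G\,(K_2*g)\dd x-\int G\,(K_3*H)\dd x . \]
Both $K_1$ and $|K_3|$ are at most $C\sigma^\alpha|y|^{-2-\alpha}$. Using \eqref{e:far} for $K_2$, we conclude that
\begin{equation}\label{e:key}
\omega\int G\dd x+\Big|\int GR^\bot g\dd x\Big|\le C_1\sigma^\alpha D+\frac4\rho\int Gp\dd x
\end{equation}
with $C_1$ absolute.

In \eqref{e:J} this is multiplied by $\gamma\omega/\sigma=2c\sigma^{\gamma-1}\le1/\rho$. The coefficient of $D$ becomes $2cC_1\sigma^{\gamma-\eps}$, which is at most $c_0$ if $c$ is small. So \eqref{e:D} absorbs that term. As $G$ vanishes for $|h|\ge1$, we have $\iint Gp\dd x\dd h\le CJ$. We are left with $J'\le C\rho^{-2}J+8\pi M\norm{r(t)}_1$, and Gronwall's inequality finishes the proof.
\end{proof}

\begin{remark}\label{r:viscosity}
If $r=0$, letting $\rho\to0$ gives $|f(x+h,0)-f(x,0)|\le2M|h|^\gamma$. A viscous term $\nu\Lambda^2f$ in the equation only adds $\nu\iint|\nabla_xG|^2\ge0$ to the left side of \eqref{e:J}. So for smooth solutions and for vanishing viscosity limits, the H\"older estimate of \cite{Sil} is already proved. The next two lemmas are needed to reach the other weak solutions.
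\end{remark}

From now on $\theta$ is normalized as in \eqref{e:normal}, and constants may depend on $M$. We let $\gamma$ be the exponent of Lemma \ref{l:modulus} for the bound $\norm{\varphi_0}_1M$, which holds for every $S_m\theta$.

\begin{lemma}\label{l:low}
There are positive constants $A,\eps_1,\eps_2,\dots$, depending only on $M$, such that
\begin{equation}\label{e:block}
\norm{\Delta_j\theta(t)}_\infty\le A4^{-\gamma j}
\end{equation}
for all $t\in[-1,0]$, provided that $j\le0$, or that $j\ge1$ and $\eps\le\eps_j$.
\end{lemma}

\begin{proof}
For $j\le0$ this follows from $|\theta|\le M$. Let $j\ge1$. The function $f=S_m\theta$ solves the equation of Lemma \ref{l:modulus} with right side
\begin{align*}
r_m&=S_mw\cdot\nabla S_m\theta-\dv S_m(w\theta)\\
&=\int\nabla\varphi_m(y)\cdot\big(S_mw(x)-w(x-y)\big)\big(\theta(x-y)-\theta(x)\big)\dd y ,
\end{align*}
where we used $\dv w=0$. Each of the two differences is obtained from $\theta$ by a multiplier bounded by $C(1+4^m|y|)\min(1,4^{-m}|\xi|)$. By Cauchy--Schwarz and Plancherel,
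\[ \norm{r_m(t)}_1\le C4^m\int\min(1,4^{-m}|\xi|)^2|\hat\theta(\xi,t)|^2\dd\xi . \]
Since $\sum_m4^{\alpha m}\min(1,4^{-m}|\xi|)^2\le C|\xi|^\alpha$, it follows from \eqref{e:normal} that
\[ \sum_m4^{-\eps m}\int_{-2}^0\norm{r_m}_1\dd t\le C . \]
Let $n\ge j$ be an integer and suppose $\eps\le\min(\gamma,1/n)$. For $n<m\le2n$ we have $4^{-\eps m}\ge1/16$, so one of these $m$ satisfies $\int_{-2}^0\norm{r_m}_1\dd t\le C/n$. We apply Lemma \ref{l:modulus} to this $f=S_m\theta$ on $[t-1,t]$, with $\rho=4^{-j}$. At time $t$ it gives $\norm{p}_2\le C_jn^{-1/2}$.

We have $\Delta_j\theta=\Delta_jf$, and the kernel $\psi_j=\varphi_j-\varphi_{j-1}$ is even with integral zero. Hence at time $t$
\[ |\Delta_j\theta(x)|\le\int|\psi_j(h)|\,|f(x+h)-f(x)|\dd h\le C4^{-\gamma j}+\norm{\psi_j}_2\,p(x). \]
As $\Delta_j\theta=\varphi_{j+1}*\Delta_j\theta$, this implies $\norm{\Delta_j\theta}_\infty\le C4^{-\gamma j}+C_jn^{-1/2}$, with $C$ independent of $j$. Choose $n$ so that the last term is at most $4^{-\gamma j}$, and set $\eps_j=\min(\gamma,1/n)$.
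\end{proof}

The second energy estimate concerns the high frequency part $q_j=(1-S_j)\theta$.

\begin{lemma}\label{l:flux}
Let $j\ge1$. At almost every time at which \eqref{e:block} holds for all indices up to $j$,
\[ \frac12\frac{\mathrm d}{\mathrm dt}\norm{q_j}_{\dot H^{-1/2}}^2+\norm{q_j}_{\dot H^{-\eps/2}}^2\le C4^{-\gamma j}\norm{q_{j-1}}_2^2 . \]
\end{lemma}

\begin{proof}
Test the equation with $P\theta$, where $P=\Lambda^{-1}(1-S_j)^2$. The left side equals $\int\theta\,w\cdot\nabla P\theta\dd x$. Write $\theta=a+q$, with $a=S_{j-1}\theta$ and $q=q_{j-1}$, and let $u=R^\bot a$. Summing \eqref{e:block} with Bernstein's inequality gives
\[ \norm{\nabla a}_\infty+\norm{\nabla u}_\infty\le C4^{(1-\gamma)j}. \]
Both $a$ and $au$ have spectrum in $|\xi|\le4^j$, where the symbol of $P$ vanishes. Therefore
\[ \int\theta\,w\cdot\nabla P\theta=\int a\,R^\bot q\cdot\nabla Pq+\int q\,R^\bot q\cdot\nabla Pq+\int q\,u\cdot\nabla Pq . \]

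The first term equals $-\int(Pq)\,R^\bot q\cdot\nabla a$, and is at most $4^{-j}\norm{\nabla a}_\infty\norm{q}_2^2$.

In the second term we use the pointwise identity $R^\bot q\cdot\nabla\Lambda^{-1}q=0$ to replace $Pq$ by
\[ Pq-\Lambda^{-1}q=(S_j-2)\Lambda^{-1}\Delta_j\theta . \]
The gradient of this function is bounded by $C\norm{\Delta_j\theta}_\infty$, so the term is at most $C4^{-\gamma j}\norm{q}_2^2$.

In the third term we write $\nabla P=\sum_{k\ge j}\nabla P\Delta_k$. The $k$th summand has an odd Schwartz kernel $\kappa_k$, and $\int|y||\kappa_k(y)|\dd y\le C4^{-k}$ by scaling. So the term equals
\[ \frac12\sum_{k\ge j}\iint q(x)q(y)\big(u(x)-u(y)\big)\cdot\kappa_k(x-y)\dd x\dd y , \]
which is at most $C4^{-j}\norm{\nabla u}_\infty\norm{q}_2^2$ by Young's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By the normalization, it suffices to find $\delta=\delta(M)$ such that $\norm{\nabla\theta(0)}_\infty\le C$ when $\eps\le\delta$. Assume $\eps\le\gamma/14$. For $j\ge0$ let $I_j=[-2^{-j},0]$ and
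\[ F_j=\sup_{I_j}\norm{q_j}_{\dot H^{-1/2}}^2+\int_{I_j}\norm{q_j}_{\dot H^{-\eps/2}}^2\dd t . \]
Note that $F_0\le2M^2$. For $j\ge1$, call $(H_j)$ the statement that \eqref{e:block} holds for all $t\in I_{j-1}$.

\medskip\noindent\textbf{Step 1.} We claim that $(H_1),\dots,(H_j)$ imply
\begin{equation}\label{e:next}
\norm{\Delta_{j+1}\theta(t)}_\infty\le B\,16^{-j}\qquad\text{for }t\in I_j,
\end{equation}
with $B$ depending only on $M$.

Let $1\le k\le j$. Lemma \ref{l:flux} applies to $q_k$ on $I_{k-1}$. We integrate it from an initial time $s$, and average over $s\in I_{k-1}\setminus I_k$, an interval of length $2^{-k}$. Since $\norm{q_k}_{\dot H^{-1/2}}^2\le4^{-k}\norm{q_{k-1}}_2^2$, we obtain
\[ F_k\le C(2^{-k}+4^{-\gamma k})\int_{I_{k-1}}\norm{q_{k-1}}_2^2\dd t\le C4^{-\gamma k}F_{k-1}^{1-\eps}. \]
The second inequality uses $\gamma\le1/2$, the interpolation $\norm{q}_2\le\norm{q}_{\dot H^{-\eps/2}}^{1-\eps}\norm{q}_{\dot H^{\alpha/2}}^{\eps}$, H\"older's inequality in time, and \eqref{e:normal}. As $7\eps\le\gamma/2$, the numbers $X_k=\max(1,4^{7k}F_k)$ satisfy
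\[ X_k\le\max(1,C2^{-\gamma k})\,X_{k-1}. \]
The product of these factors over all $k\ge1$ is finite and depends only on $M$. Hence $F_j\le C4^{-7j}$. Now $\Delta_{j+1}\theta=S_{j+1}q_j$, and \eqref{e:bernstein} gives \eqref{e:next}.

\medskip\noindent\textbf{Step 2.} Choose $N\ge1$ such that $B16^{-j}\le A4^{-\gamma(j+1)}$ for all $j\ge N$, and then put
\[ \delta=\min(\gamma/14,\eps_1,\dots,\eps_N). \]
Both depend only on $M$. If $\eps\le\delta$, Lemma \ref{l:low} gives $(H_1),\dots,(H_N)$. For $j\ge N$, the estimate \eqref{e:next} implies $(H_{j+1})$. By induction, $(H_j)$ and \eqref{e:next} hold for every $j\ge1$. Since $0$ belongs to every $I_j$,
\[ \norm{\nabla\theta(0)}_\infty\le\norm{\nabla S_1\theta(0)}_\infty+CB\sum_{j\ge1}4^j16^{-j}\le C . \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main2}]
We use \cite[Theorem 3.1]{CW}, which in our notation reads as follows. Let $0<\alpha<1$, and let $\theta\in L^\infty(0,\infty;L^2)\cap L^2(0,\infty;\dot H^{\alpha/2})$ be a weak solution of \eqref{e:qg}. If $\theta\in L^\infty(t_1,t_2;C^\beta)$ with $\beta>1-\alpha$ and $0<t_1<t_2<\infty$, then $\theta\in C^\infty(\R^2\times(t_1,t_2])$.

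Let $\eps_0=\delta(1)$, and let $T_0$ be the infimum of the times $T$ for which $\eps\le\delta(M(T))$. By \eqref{e:M}, $M(T)=1$ for large $T$, so $T_0$ is finite when $\eps\le\eps_0$. It depends only on $\eps$ and $\norm{\theta_0}_2$. Any fixed $T>0$ qualifies once $\eps$ is small, so $T_0\to0$ as $\eps\to0$. For each qualifying $T$, Theorem \ref{t:main} gives $\theta\in L^\infty(T,\infty;C^{1/2})$. Since $1/2>\eps$, the solution is smooth for $t>T$, and hence for $t>T_0$.
\end{proof}

\section*{Appendix}

We include the proof of Lemma \ref{l:bounds}, which follows \cite{CV}.

\begin{proof}[Proof of Lemma \ref{l:bounds}]
The first two bounds come from adding the two inequalities \eqref{e:level} with $\lambda=0$ and $t_1=0$.

For the third, fix $t>0$ and $\lambda>0$, and let $v_k=(\theta-\lambda(1-2^{-k}))_+$. We define times $s_k<t$ and numbers $y_k=\norm{v_k(s_k)}_2^2$, starting from $s_0=0$. By \eqref{e:level}, we can choose $s_{k+1}$ in a subset of $(s_k,s_k+2^{-k-1}t)$ of positive measure so that
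\[ \norm{v_k(s_{k+1})}_{\dot H^{\alpha/2}}^2\le2^ky_k/t,\qquad\norm{v_k(s_{k+1})}_2^2\le y_k . \]
At that time $v_{k+1}\le v_k$, and $v_{k+1}$ vanishes outside the set $\{v_k>2^{-k-1}\lambda\}$, whose measure is at most $4^{k+1}y_k/\lambda^2$. H\"older's inequality and the embedding $\dot H^{\alpha/2}\subset L^{4/(2-\alpha)}$ give
\[ y_{k+1}\le C\,\frac{2^ky_k}{t}\Big(\frac{4^{k+1}y_k}{\lambda^2}\Big)^{\alpha/2}\le\frac{C_2\,4^k}{t\lambda^\alpha}\,y_k^{1+\alpha/2}. \]
Suppose $\lambda\ge(256\,C_2/t)^{1/\alpha}\norm{\theta_0}_2$. Since $\alpha\ge1/2$, induction gives $y_k\le256^{-k}\norm{\theta_0}_2^2$. Then $\norm{(\theta(t)-\lambda)_+}_2^2\le\norm{v_k(t)}_2^2\le y_k\to0$, so $\theta(t)\le\lambda$. The same argument applies to the truncations of $-\theta$.
\end{proof}

\end{document}
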